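\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsfonts}
\usepackage{enumerate}

\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\cM{\mathcal M}
\newcommand\cG{\mathcal G}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{question}{Question}[section]
\newtheorem{example}{Example}

\begin{document}

\title{L systems and straight-line combings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bridson and Gilman combed $\Z^2$ by crossing sequences of straight lines and proved that these words form an indexed language. Rees asked whether the same holds for $\Z^d$ with $d>2$. We show that it does not. We also show that an arbitrarily small tolerance reverses the answer: for every $d$ and every $\eta>0$ there is an EDT0L language that contains exactly one word for each lattice point, and in which every crossing is recorded within $\eta$ of its true position. As a consequence, all groups $\Z^d\rtimes\Z$, the groups of integer unitriangular matrices and the free nilpotent groups of class two have EDT0L, and hence indexed, asynchronous combings. Every polycyclic-by-finite group embeds in a group with such a combing.
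\end{abstract}

\maketitle

\section{Introduction}

In this paper we prove that straight lines in $\Z^d$ can be drawn by an L system, for every $d$, provided that some error is allowed, however small. Without error they cannot be drawn even by an indexed grammar once $d\geq 3$. Words that follow straight lines matter in group theory because linear maps send lines to lines, so that such words can be used to comb any split extension of $\Z^d$ by a combable group.

This use of lines is due to Bridson \cite{Bridson}. Bridson and Gilman \cite{BG} proved that the words recording how a segment crosses the square grid form an indexed language, and deduced that the fundamental groups of geometrisable $3$-manifolds have indexed combings. Rees \cite[Section 7]{Rees1} considered it likely that the corresponding language for $\Z^d$ is indexed for all $d$, and listed the case $d>2$ as unresolved in her survey \cite{Rees2}. Gilman, Holt and Rees \cite{GHR} showed that it is a real-time language, and obtained real-time combings for many nilpotent and polycyclic groups. To our knowledge, no indexed language of words following straight lines in $\Z^d$ was known for any $d\geq3$.

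Our starting point is the method of Ciobanu, Elder and Ferov \cite{CEF}. They run a shortening algorithm backwards and express the reversed steps as parallel rewriting under rational control; in particular, they show that the crossing sequences in $\Z^2$ are EDT0L. The algorithm in that case is Euclid's. In higher dimensions, substitutions attached to continued fraction algorithms have been used to produce infinite words close to a line \cite{BL,BST,CLL,PFN}, with bounds for almost every direction in low dimensions. For a combing we need one bound for all directions, one word for each lattice point, and a set of expansions recognised by a finite automaton. We construct an algorithm with these three properties.

Section~\ref{sec:prelim} contains the background on EDT0L languages. In Section~\ref{sec:notindexed} we answer Rees' question by showing that crossing sequences are not indexed when $d\geq3$ (Theorem~\ref{thm:no}). In Section~\ref{sec:cones} we prepare the two operations on lattice cones from which our algorithm is built. In Section~\ref{sec:main} we construct the EDT0L normal forms (Theorem~\ref{thm:main}) and show that they can be made arbitrarily close to crossing sequences (Theorem~\ref{thm:eta}). The applications to groups are in Section~\ref{sec:groups}, and we end with some open problems.

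\section{EDT0L languages and straight words}\label{sec:prelim}

We use Asveld's description of EDT0L languages by rational control \cite{Asveld}, in a form that allows us to handle several words at once.

\begin{defn}
A \emph{diagram} is a finite directed graph with an initial and a terminal vertex, a finite alphabet $C_p$ at each vertex $p$, and a morphism $C_p^*\to C_q^*$ on each edge from $p$ to $q$. A path gives a morphism, by applying the labels in the order in which they are met. A family of morphisms is \emph{rational} if it consists of the morphisms given by the paths from the initial to the terminal vertex of some diagram.

A language over $A$ is \emph{EDT0L} if it equals $\{\sigma(z)\mid\sigma\in\mathcal F\}$ for a rational family $\mathcal F$ of morphisms $\{z\}^*\to A^*$.
\end{defn}

One recovers the usual definition by taking the disjoint union of the $C_p$ as the extended alphabet and the set of path labels as the control. We will use two constructions.
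\begin{enumerate}[(R1)]
\item If the edges of a diagram are labelled by rational families instead of single morphisms, then the resulting family is still rational: replace each edge by a diagram. In particular, finite unions and compositions of rational families are rational.
\item A rational family stays rational if all its members are extended by the identity on some further letters. These letters may belong to the target alphabet: carry a disjoint copy of them through the diagram and identify the copies at the end.
\end{enumerate}
EDT0L languages are indexed. They include the regular languages and are closed under finite unions, concatenation, morphisms, and images under deterministic finite transducers with accepting states \cite{RS,ERS}.

Let $A_n=\{a_1,\dots,a_n\}$ and $\N=\{0,1,2,\dots\}$. We write $[w]\in\N^n$ for the vector counting the letters of $w\in A_n^*$, and $|y|$ for the $\ell^1$ norm of $y\in\R^n$. The \emph{matrix} of a morphism $\sigma\colon A_e^*\to A_n^*$ has the columns $[\sigma(a_i)]$. For non-zero $\lambda\in\R^n_{\geq0}$, the distance from the line $\R\lambda$ is the seminorm
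\[
\|y\|_\lambda=\min_{t\in\R}|y-t\lambda|.
\]

\begin{defn}
The \emph{deviation} of a non-empty word $w$ is
\[
D(w)=\max\{\|[p]\|_{[w]}\mid p\text{ is a prefix of }w\},
\]
and the empty word has deviation $0$. A \emph{straight normal form} for a set $S\subseteq\N^n$ is an EDT0L language on which $D$ is bounded and which is mapped bijectively onto $S$ by $w\mapsto[w]$.
\end{defn}

Since $0\leq[p]\leq[w]$ in each coordinate, the minimum defining $\|[p]\|_{[w]}$ is attained at some $t\in[0,1]$. So $D(w)$ also measures the distance from the segment joining $0$ to $[w]$.

\begin{lem}\label{lem:dev}
Let $w$ be a non-empty word and $\lambda=[w]$.
\begin{enumerate}[\rm(i)]
\item Every prefix $p$ of $w$ satisfies $\big|[p]-\frac{|p|}{|w|}\lambda\big|\leq2D(w)$.
\item If $w=w_1\cdots w_k$, then $D(w)\leq\sum_i\|[w_i]\|_\lambda+\max_iD(w_i)$.
\item If $w=\sigma(u)$ for a morphism $\sigma$, and $\theta=\max_a\|[\sigma(a)]\|_\lambda$, then
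\[
D(w)\leq\theta\,(D(u)+1)+\max_aD(\sigma(a)).
\]
\end{enumerate}
\end{lem}
\begin{proof}
If $|[p]-t\lambda|\leq D(w)$, then summing coordinates gives $\big||p|-t|w|\big|\leq D(w)$, and (i) follows. For (ii), a prefix of $w$ is $w_1\cdots w_{i-1}q$ with $q$ a prefix of $w_i$, and $[q]$ is within $D(w_i)$ of $t[w_i]$ for some $t\in[0,1]$.

For (iii), a prefix of $w$ is $\sigma(p)q$, with $p$ a prefix of $u$ and $q$ a prefix of some $\sigma(a)$. Write $[p]=t[u]+y$ with $|y|\leq D(u)$, and let $M$ be the matrix of $\sigma$. As $M[u]=\lambda$, we have $\|[\sigma(p)]\|_\lambda=\|My\|_\lambda\leq\theta D(u)$. As in (ii), $\|[q]\|_\lambda\leq\theta+D(\sigma(a))$.
\end{proof}

\section{Crossing sequences are not indexed}\label{sec:notindexed}

A crossing sequence lists the grid hyperplanes met by a segment. One has to decide where the grid lies and what to do when two hyperplanes are met at once, and we allow all such conventions.

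\begin{defn}
Let $v\in\N^d$, and choose offsets $\rho_1,\dots,\rho_d\in[0,1]$. For each $i$ and each $1\leq j\leq v_i$, place a letter $a_i$ at time $(j-\rho_i)/v_i$. Any word obtained by reading these letters in order of time, with ties broken arbitrarily, is a \emph{crossing sequence} for $v$.
\end{defn}

\begin{example}
Write $a,b,c$ for $a_1,a_2,a_3$. With zero offsets and ties broken in the order $c,b,a$, the vector $(2,3,4)$ gives $cbcabccba$. Erasing $c$ leaves $babba$, which is the word that Bridson and Gilman assign to $(2,3)$.
\end{example}

We will use the following case of Gilman's shrinking lemma.

\begin{lem}[{\cite[Theorem A]{Gilman}}]\label{lem:shrink}
For every indexed language $L$ there is a constant $k$ with the following property. Each $w\in L$ of length at least $k$ is a product $w_1\cdots w_r$ of at most $k$ non-empty words, such that every $w_i$ is included in a proper subproduct belonging to $L$.
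\end{lem}

The point is that a long factor of a crossing sequence determines its slopes very accurately. Let $N$ be a prime and $Q$ an integer with $20\leq Q\leq N$. Call $p\in\{1,\dots,N-1\}$ \emph{good} if there is no integer $1\leq h<Q/6$ such that $hp/N$ is at distance less than $1/Q$ from $\Z$. Each $h$ excludes at most $2N/Q$ values of $p$, so at least $N-1-N/3\geq N/2$ values are good.

\begin{lem}\label{lem:slope}
Let $a,b$ be distinct letters and let $p$ be good. Let $w$ be a crossing sequence with $N$ letters $a$ and $p$ letters $b$, and $w'$ a crossing sequence with $N'$ letters $a$ and $p'$ letters $b$. If $w$ and $w'$ have a common factor $u$ containing at least $3Q$ letters $a$, then
\[
\left|\frac pN-\frac{p'}{N'}\right|<\frac{18}{Q^2}.
\]
\end{lem}
\begin{proof}
Put $\theta=p/N$, $\theta'=p'/N'$ and $\gamma=9/Q$. By Dirichlet's theorem there is a reduced fraction $g/h$ with $1\leq h\leq Q$ and $|h\theta-g|<1/Q$. Since $p$ is good, $h\geq Q/6$. For $0\leq i<h$ the point $i\theta$ is at distance less than $1/Q$ from $ig/h$. Hence any $Q$ consecutive multiples of $\theta$ meet every open arc of length $\gamma$ in $\R/\Z$.

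There is a real number $\xi$ such that, with $\xi_i=\xi+i\theta$, the following holds. The number of letters $b$ between the $i$-th and the $(i+j)$-th letter $a$ of $w$ is at least the number of integers in $(\xi_i,\xi_i+j\theta)$, and at most the number of integers in $[\xi_i,\xi_i+j\theta]$. Indeed, this is the definition with time multiplied by $p$ and shifted by the offset of $b$. For the same reason, each such count in $w'$ differs from $j\theta'$ by at most $1$.

Suppose that $u$ contains the letters $a$ of $w$ numbered $i_0,\dots,i_0+3Q-1$. Choose $Q\leq j<2Q$ with $j\theta=n+\delta$, where $n\in\Z$ and $\gamma<\delta<2\gamma$. Then choose $i_0\leq i<i_0+Q$ with $\xi_i\in(-\gamma,0)$ modulo $1$. The interval $(\xi_i,\xi_i+j\theta)$ contains at least $n+1$ integers, and the corresponding part of $w$ lies in $u$. It therefore occurs in $w'$, which gives $j\theta'\geq n>j\theta-2\gamma$. Thus $\theta-\theta'<2\gamma/Q$.

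Next choose $j$ and $i$ in the same ranges with $j\theta=n-\delta$, where again $n\in\Z$ and $\gamma<\delta<2\gamma$, and with $\xi_i\in(0,\gamma)$ modulo $1$. Now $[\xi_i,\xi_i+j\theta]$ contains at most $n-1$ integers. Hence $j\theta'\leq n<j\theta+2\gamma$, and $\theta'-\theta<2\gamma/Q$.
\end{proof}

\begin{thm}\label{thm:no}
Let $d\geq3$, and let $L\subseteq A_d^*$ consist of crossing sequences and contain at least one for every $v\in\N^d$. Then $L$ is not indexed.
\end{thm}
\begin{proof}
Suppose that $L$ is indexed, take $k$ from Lemma~\ref{lem:shrink}, and put $K=288k^2$. Let $N>2(2K+1)^2$ be prime and let $Q=\lfloor N/3k\rfloor$, so that $Q\geq20$ and $Q\geq N/4k$. Fix a good $p$. There is a good $q$ such that
\begin{equation}\label{eq:norel}
sp\not\equiv rq\pmod N\quad\text{whenever }|r|,|s|\leq K\text{ and }(r,s)\neq(0,0),
\end{equation}
because each pair $(r,s)$ excludes at most one value of $q$.

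Take $w\in L$ with $[w]=(N,p,q,0,\dots,0)$ and factorise it as in Lemma~\ref{lem:shrink}. Some factor contains at least $N/k\geq3Q$ letters $a_1$. It is included in a proper subproduct $w'\in L$, say with $[w']=(N',p',q',0,\dots,0)$ and $0<N'\leq N$. By Lemma~\ref{lem:slope}, the integers
\[
r=pN'-Np',\qquad s=qN'-Nq'
\]
have absolute value at most $18N^2/Q^2\leq K$. Since $sp-rq=N(qp'-pq')$, condition \eqref{eq:norel} forces $r=s=0$. Then $N$ divides $pN'$, so $N'=N$, and hence $[w']=[w]$. This is impossible, as $w'$ is shorter than $w$.
\end{proof}

Indexed languages are closed under intersection with regular languages. So, by restricting to positive words, we obtain the answer to Rees' question.

\begin{cor}
For $d\geq3$ the combing of $\Z^d$ by crossing sequences is not an indexed language.
\end{cor}

\section{Thin cones and division}\label{sec:cones}

By a \emph{form} we mean a row vector of integers, viewed as a linear function, and its \emph{height} is the largest absolute value of an entry. A cone is \emph{unimodular} if it is generated by a basis of the integer lattice. We need the following theorem of Bruns and Gubeladze.

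\begin{thm}[{\cite[Theorem 1.3]{BrG}}]\label{thm:cover}
For each $s$ there is a constant $\kappa_s$ with the following property. The cone generated by linearly independent $x_1,\dots,x_s\in\Z^s$ is a finite union of unimodular cones whose generators lie in $\kappa_s\cdot\operatorname{conv}(0,x_1,\dots,x_s)$.
\end{thm}

\begin{lem}\label{lem:thin}
Let $\mu_0\in\R^s_{>0}$ have rationally independent coordinates with sum $1$, and let $\varepsilon>0$. There is a non-negative matrix $C\in\GL_s(\Z)$ with $\mu_0\in C\R^s_{>0}$, such that
\[
\big|c-|c|\,\mu\big|\leq\varepsilon
\]
for every column $c$ of $C$ and every $\mu\in C\R^s_{\geq0}$ with $|\mu|=1$.
\end{lem}
\begin{proof}
We may assume $s\geq2$. Let $E\subseteq\R^s$ be the hyperplane of vectors with coordinate sum $0$, and put $\eta=\varepsilon/3\kappa_s$. Fix a simplex in $E$ with $0$ in its interior and with vertices of norm less than $\eta$.

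The vectors $x-j\mu_0$, where $x\in\Z^s$ has coordinate sum $j$, form a coset of $E\cap\Z^s$. By Kronecker's theorem, the cosets with $J\leq j\leq2J$ become arbitrarily dense in $E$ as $J\to\infty$. So for large $J$ there are $x_1,\dots,x_s\in\Z^s$, with coordinate sums $j_i\in[J,2J]$, such that the vectors $x_i-j_i\mu_0$ have norm at most $\eta$ and contain $0$ in their convex hull. For large $J$ the $x_i$ are positive. Their cone contains $\mu_0$, which lies in no rational hyperplane, so they are linearly independent.

Any $\mu$ of norm $1$ in this cone is a convex combination of the $x_i/j_i$. Hence $|\mu-\mu_0|\leq\eta/J$, and $|x_i-j_i\mu|\leq3\eta$. By Theorem~\ref{thm:cover}, $\mu_0$ lies in a unimodular subcone with generators $c=\sum\theta_ix_i$, where $\theta_i\geq0$ and $\sum\theta_i\leq\kappa_s$. These satisfy $\big|c-|c|\mu\big|\leq3\kappa_s\eta=\varepsilon$, and $\mu_0$ cannot lie on the boundary of the subcone.
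\end{proof}

The second operation is a weighted form of the division step of the Jacobi--Perron algorithm, in which the remainders are sorted as in the standard triangulation of a cube. Fix positive integers $e$ and $p_1,\dots,p_s$. Given $y\in\Z^e_{>0}$ and $\nu\in\Z^s_{>0}$, proceed as follows.
\begin{enumerate}
\item Put $T=\sum p_i\nu_i$, and write $y_l=Tx_l+y_l'$ with $x_l\in\N$ and $0<y_l'\leq T$. Call $x\in\N^e$ the \emph{quotient}.
\item Divide $(0,T]$ into consecutive half-open intervals: first $p_1$ intervals of \emph{type} $1$ and length $\nu_1$, then $p_2$ of type $2$ and length $\nu_2$, and so on. Each $y_l'$ lies in one of them, of some type $i$, at a distance $\rho_l\in(0,\nu_i]$ from its left end.
\item For each $i$, cut $(0,\nu_i]$ at the points $\rho_l$ of type $i$. The lengths of all the resulting pieces, listed by type and then from left to right, form the \emph{remainder} $v'$.
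\end{enumerate}
The \emph{pattern} records the number of pieces of each type and, for each $l$, which interval contains $y_l'$ and which piece ends at $\rho_l$. There are finitely many patterns, and each has at most $e+s$ pieces.

\begin{lem}\label{lem:div}
For each pattern $\pi$, with $e'$ pieces, and each $x\in\N^e$, there is a matrix $J_{\pi,x}$ that maps $\Z^{e'}_{>0}$ bijectively onto the set of pairs $(y,\nu)$ with pattern $\pi$ and quotient $x$. The column belonging to a piece of type $i$ is
\[
(p_ix+t,\ \mathbf e_i),
\]
where $\mathbf e_i$ is the $i$-th unit vector and $t\in\{0,\dots,p_i\}^e$ depends only on $\pi$ and the piece.
\end{lem}
\begin{proof}
Given $\pi$ and $x$, any positive integers can be prescribed as the lengths of the pieces, and they determine $(y,\nu)$ linearly. Conversely, $(y,\nu)$ determines its remainder. A piece of type $i$ contributes its length once to $\nu_i$, and $p_i$ times to $T$. It contributes to $y_l'$ once for each of its $p_i$ copies in $(0,T]$ that lies in $(0,y_l']$, and the number of these copies is determined by $\pi$.
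\end{proof}

\begin{example}
Let $e=1$, $(p_1,p_2)=(2,3)$, $\nu=(4,5)$ and $y=60$. Then $T=23$, $x=2$ and $y'=14$. The point $14$ lies in $(13,18]$, the second interval of type $2$, so the remainder is $(4,1,4)$. For this pattern,
\[
y=(2x+2)v_1'+(3x+2)v_2'+(3x+1)v_3',\qquad \nu=(v_1',\,v_2'+v_3').
\]
\end{example}

\section{Straight normal forms are EDT0L}\label{sec:main}

The aim of this section is to prove the following.

\begin{thm}\label{thm:main}
For every $d\geq1$ the set $\N^d$ has a straight normal form.
\end{thm}

We use induction on $d$. For $d=1$ take $a_1^*$. Until the end of Subsection~\ref{sub:grammar} we fix $d\geq2$ and assume the theorem in all smaller dimensions.

Our algorithm writes a vector $v$ as $Mv'$, where the columns of $M$ are close to the line through $v$, and continues with $v'$. Reversing this step, we obtain the word for $v$ by applying a morphism with matrix $M$ to the word for $v'$. Infinitely many matrices are needed, but they are parametrised by vectors of smaller dimension, and so the induction hypothesis supplies the morphisms.

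\subsection{Charts}

Recall that the subsets of $\N^n$ defined by Boolean combinations of integer linear inequalities are semilinear \cite{GS}. Every semilinear set is a finite \emph{disjoint} union of sets $t+\N g_1+\dots+\N g_e$, with $t,g_i\in\N^n$ and the $g_i$ linearly independent \cite{ES,Ito}.

\begin{lem}\label{lem:semilinear}
Let $S\subseteq\N^n$ be semilinear. If $n<d$, or if $n=d$ and $S$ lies in a finite union of hyperplanes, then $S$ has a straight normal form.
\end{lem}
\begin{proof}
It suffices to treat one set $t+\N g_1+\dots+\N g_e$ of the decomposition, and the hypothesis gives $e<d$. The case $e=0$ is trivial. Otherwise let $L$ be a straight normal form for $\N^e$, let $h$ be a morphism with $[h(a_i)]=g_i$, and let $[\tau]=t$. The EDT0L language $h(L)\tau$ maps bijectively onto the set. By Lemma~\ref{lem:dev}(iii), $D$ is bounded on $h(L)$. For $\lambda=[h(u)\tau]$ we have $\|[h(u)]\|_\lambda=\|t\|_\lambda\leq|t|$, so $D$ is bounded on $h(L)\tau$ by Lemma~\ref{lem:dev}(ii).
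\end{proof}

A set $\cG$ of non-negative integer matrices, all of the same size, is \emph{realisable} if there is a rational family consisting of one morphism $\sigma_M$ with matrix $M$ for each $M\in\cG$, such that $D(\sigma_M(a))$ is bounded independently of $M$ and $a$.

For $N\geq0$, a form $f$ is \emph{$N$-settled} on $\cG$ if one of the following holds: the row $fM$ is the same for all $M\in\cG$; all entries of all the rows $fM$ are greater than $N$; all entries of all these rows are less than $-N$.

\begin{defn}\label{def:chart}
Let $1\leq n\leq d$ and $\varepsilon>0$. An \emph{$\varepsilon$-chart} in dimension $n$ is a triple $(P,\cM,m)$. Here $P\subseteq\Z^n_{>0}$ is defined by finitely many conditions $f(v)>0$ or $f(v)\geq0$ with $f$ a form, $m$ is a form, and $\cM$ is a set of non-negative integer matrices with $n$ rows and linearly independent columns. Writing $e=e(M)\geq1$ for the number of columns of $M$, we require the following.
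\begin{enumerate}[(C1)]
\item The \emph{cells} $M\Z^e_{>0}$, for $M\in\cM$, are pairwise disjoint and their union contains $P$.
\item $\|b\|_\lambda\leq\varepsilon$ for every $M\in\cM$, every column $b$ of $M$ and every non-zero $\lambda\in M\R^e_{\geq0}$.
\item There is an integer $K$ with $1\leq m(b)\leq K$ for all columns $b$ of all $M\in\cM$.
\item For every finite set $F$ of forms and every $N$, there is a finite partition of $\cM$ into realisable sets, on each of which every $f\in F$ is $N$-settled.
\end{enumerate}
\end{defn}

\begin{rmk}\label{rmk:basis}
Let $G\in\GL_n(\Z)$ be non-negative, with columns of norm at most $g$. If $(P,\cM,m)$ is an $\varepsilon$-chart, then $(GP,G\cM,mG^{-1})$ is a $g\varepsilon$-chart. For (C4), apply the same condition to the forms $fG$, compose the morphisms with a fixed morphism having matrix $G$, and use Lemma~\ref{lem:dev}(iii).
\end{rmk}

The next lemma adds to a chart a block of coordinates that are much smaller than the existing ones. We write vectors in $\R^{r+s}$ as pairs $(\omega,\mu)$.

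\begin{lem}\label{lem:extend}
Let $r,s\geq1$ with $r+s\leq d$, and let $\varepsilon>0$. Let $C$ be an $s\times s$ matrix as in Lemma~\ref{lem:thin} for $\varepsilon/2$, with columns $c_i$, and put $p_i=|c_i|$ and $p=\max p_i$. Let $(P',\cM',m')$ be an $\varepsilon'$-chart in dimension $r$, where $\varepsilon'=\varepsilon/(4rp)$. Then for some integer $\Lambda$ there is an $\varepsilon$-chart $(P,\cM,m)$ in dimension $r+s$ with
\[
P=\{(\omega,\mu)\mid\omega\in P',\ \mu\in C\Z^s_{>0},\ m'(\omega)\geq\Lambda|\mu|\}.
\]
\end{lem}
\begin{proof}
Let $K'$ be the constant in (C3) for the given chart, and let $h$ be the height of $m'$. Choose an integer $R\geq1$ with $K'+h\varepsilon'\leq R\varepsilon'$, and put $\Lambda=K'(R+r)$.

For $B\in\cM'$ with $e$ columns, a pattern $\pi$ for $e,p_1,\dots,p_s$, and $x\in\N^e$ with $|x|\geq R$, define
\[
M(B,\pi,x)=\begin{pmatrix}B&0\\0&C\end{pmatrix}J_{\pi,x}.
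\]
Let $\cM$ be the set of these matrices. By Lemma~\ref{lem:div} their columns are linearly independent and have the form
\begin{equation}\label{eq:col}
g=\big(B(p_ix+t),\ c_i\big),\qquad t\in\{0,\dots,p_i\}^e.
\end{equation}
Let $m(\omega,\mu)$ be the sum of the coordinates of $\mu$. Then $m(g)=p_i$, so (C3) holds.

\smallskip
\emph{Condition (C1).} A point in the cell of $M(B,\pi,x)$ is $(By,C\nu)$, where $y$ and $\nu$ are positive and $(y,\nu)$ has pattern $\pi$ and quotient $x$. By (C1) for $\cM'$, the point determines $B$ and $y$. It also determines $\nu$, and hence $\pi$ and $x$. So the cells are disjoint.

Now let $(\omega,\mu)\in P$. Write $\omega=By$ and $\mu=C\nu$ with $y,\nu$ positive integer vectors, and let $x$ be the quotient of $(y,\nu)$. The divisor is $T=\sum p_i\nu_i=|\mu|$, so
\[
K'(R+r)|\mu|\leq m'(\omega)\leq K'|y|\leq K'(|x|+r)|\mu|.
\]
Thus $|x|\geq R$, and $(\omega,\mu)$ lies in a cell.

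\smallskip
\emph{Condition (C2).} By \eqref{eq:col}, a non-zero $\lambda$ in the cone of $M(B,\pi,x)$ can be scaled so that
\[
\lambda=(By,\mu),\qquad y\in x+[0,1]^e,\quad\mu\in C\R^s_{\geq0},\quad|\mu|=1.
\]
Let $b$ be a column of $B$. By (C2) for $\cM'$ we can write $b=\theta By+\zeta$ with $\theta\in\R$ and $|\zeta|\leq\varepsilon'$. Since $m'(By)\geq|y|\geq R$, applying $m'$ gives $|\theta|\leq(K'+h\varepsilon')/R\leq\varepsilon'$. As $(b,0)-\theta\lambda=(\zeta,-\theta\mu)$, we obtain
\begin{equation}\label{eq:old}
\|(b,0)\|_\lambda\leq2\varepsilon'.
\end{equation}
For a column $g$ as in \eqref{eq:col},
\[
g-p_i\lambda=\big(B(p_ix+t-p_iy),\ c_i-p_i\mu\big),
\]
and the entries of $p_ix+t-p_iy$ lie in $[-p,p]$. Hence $\|g\|_\lambda\leq2\varepsilon'rp+\varepsilon/2=\varepsilon$.

\smallskip
\emph{Condition (C4).} Let $F$ and $N$ be given, and write each $f\in F$ as $(f',f'')$. Then
\[
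f(g)=(f'B)(p_ix+t)+f''(c_i).
\]
Put $N'=N+\max_{f,i}|f''(c_i)|$, and partition $\cM'$ into realisable sets on which all the forms $f'$ are $N'$-settled. Fix one such set $\mathcal B$ and a pattern $\pi$.

The vector $p_ix+t$ is non-negative, integral and non-zero. So if all entries of all the rows $f'B$ exceed $N'$, then $f(g)>N$ for all columns $g$, and the negative case is symmetric. Otherwise $f'B$ is a fixed form $f_0$, and $f(g)$ differs from $p_if_0(x)$ by a term independent of $B$ and $x$. Choose $N''$ exceeding $N$ plus the absolute values of all these terms. Separate the vectors $x$ with $f_0(x)>N''$, those with $f_0(x)<-N''$, and those with each of the finitely many remaining values of $f_0(x)$. Doing this for all $f\in F$, we partition $\{x\in\N^e\mid|x|\geq R\}$ into finitely many semilinear sets $X$ such that every $f\in F$ is $N$-settled on
\[
\cG=\{M(B,\pi,x)\mid B\in\mathcal B,\ x\in X\}.
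\]

It remains to realise $\cG$. Since $e\leq r<d$, the set $X$ has a straight normal form $\{u_x\mid x\in X\}$ by Lemma~\ref{lem:semilinear}. Let $\{\sigma_B\}$ realise $\mathcal B$. Choose words $\tau_t\in A_e^*$ with $[\tau_t]=t$, and words $\gamma_i$ in the last $s$ letters of $A_{r+s}$ with $[\gamma_i]=(0,c_i)$. Send the letter that corresponds to the column \eqref{eq:col} to
\begin{equation}\label{eq:word}
\sigma_B(u_x)^{p_i}\,\sigma_B(\tau_t)\,\gamma_i.
\end{equation}
This morphism is obtained in three steps. First apply the fixed morphism sending that letter to $z^{p_i}\tau_t\gamma_i$, where $z$ is a new letter. Then apply $z\mapsto u_x$, and then $\sigma_B$, each extended by the identity. By (R1) and (R2), these morphisms form a rational family as $B$ and $x$ vary.

Finally we bound the deviation of \eqref{eq:word}. The deviation of $\sigma_B(u_x)$ is bounded, by Lemma~\ref{lem:dev}(iii) and (C2) for $\cM'$. The word \eqref{eq:word} is a product of $p_i$ copies of $\sigma_B(u_x)$, at most $rp$ words $\sigma_B(a)$, and $\gamma_i$. By \eqref{eq:old} with $\lambda=g$, the seminorms $\|\cdot\|_g$ of the factors other than $\sigma_B(u_x)$ add up to at most $2\varepsilon'rp+p$. Since $\|g\|_g=0$, the same bound holds for $p_i\|(Bx,0)\|_g$. Lemma~\ref{lem:dev}(ii) now gives a bound independent of $B$ and $x$.
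\end{proof}

\subsection{Finitely many charts suffice}

We use a compactness argument, in which forms are ordered by their rate of growth along a sequence, as in the theory of valuations. Call a sequence $(v_k)$ in $\Z^n_{>0}$ \emph{generic} if each non-zero form vanishes at only finitely many of its terms.

\begin{lem}\label{lem:sequence}
Let $1\leq n\leq d$, let $(v_k)$ be a generic sequence in $\Z^n_{>0}$, and let $\varepsilon>0$. There is an $\varepsilon$-chart $(P,\cM,m)$ such that $v_k\in P$ for infinitely many $k$.
\end{lem}
\begin{proof}
We use induction on $n$. By a diagonal argument we may assume that $|f(v_k)|/|f'(v_k)|$ converges in $[0,\infty]$ for all non-zero forms $f,f'$. For a non-zero form $f$, the rational linear functions $f'$ with $f'(v_k)=O(|f(v_k)|)$ form a subspace $\Phi_f$ containing $f$. Let $\Phi$ be one of these subspaces of least dimension $s$, and put $r=n-s$. For non-zero $f\in\Phi$ we have $\Phi_f\subseteq\Phi$, and so $\Phi_f=\Phi$. Thus, for forms $f\in\Phi\setminus\{0\}$ and $f'\neq0$,
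\begin{equation}\label{eq:order}
\lim_k\frac{|f'(v_k)|}{|f(v_k)|}\quad\text{is finite and non-zero if }f'\in\Phi,\text{ and infinite if }f'\notin\Phi.
\end{equation}

Choose a basis of $\Phi$, cut $\R^n_{\geq0}$ along the kernels of its elements, and cover each of the resulting $n$-dimensional cones by finitely many unimodular subcones. After passing to a subsequence, all $v_k$ lie in the interior of one subcone $G\R^n_{\geq0}$, where $G\in\GL_n(\Z)$ is non-negative. By Remark~\ref{rmk:basis} we may replace $v_k$ by $G^{-1}v_k$ and decrease $\varepsilon$. Each element of our basis of $\Phi$ is then, up to sign, a non-negative combination of the coordinate functions. The coordinates that occur in it are bounded by a multiple of its absolute value along $(v_k)$, so they belong to $\Phi$. Hence $\Phi$ is spanned by $s$ coordinate functions, which we may take to be the last ones.

Write $v_k=(\omega_k,\mu_k)$, and pass to a subsequence on which $\mu_k/|\mu_k|$ converges to some $\mu_0$. By \eqref{eq:order}, no non-zero form vanishes at $\mu_0$. Take $C$ from Lemma~\ref{lem:thin} for $\mu_0$ and $\varepsilon/2$. Then $\mu_k\in C\Z^s_{>0}$ for all large $k$.

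If $r=0$, which is always the case when $n=1$, we take $P=C\Z^s_{>0}$, $\cM=\{C\}$, and the coordinate sum as $m$. If $r\geq1$, then $(\omega_k)$ is generic. By induction, infinitely many $\omega_k$ lie in the set $P'$ of an $\varepsilon'$-chart $(P',\cM',m')$, with $\varepsilon'$ as in Lemma~\ref{lem:extend}. Along these terms $m'(\omega_k)$ is positive, and $m'(\omega_k)/|\mu_k|\to\infty$ by \eqref{eq:order}. So infinitely many $v_k$ lie in the chart given by Lemma~\ref{lem:extend}.
\end{proof}

\begin{prop}\label{prop:atlas}
There are a finite union $Z$ of rational hyperplanes through $0$ and finitely many $\frac12$-charts $(P_j,\cM_j,m_j)$ in dimension $d$, $1\leq j\leq q$, such that $\N^d\subseteq Z\cup P_1\cup\dots\cup P_q$.
\end{prop}
\begin{proof}
Only countably many sets $P$ occur in $\frac12$-charts, and there are countably many rational hyperplanes through $0$. List all these sets in one sequence. If the statement fails, choose $v_k\in\N^d$ outside the first $k$ of them and outside the coordinate hyperplanes. Then $(v_k)$ is generic and each $P$ contains only finitely many of its terms, contrary to Lemma~\ref{lem:sequence}.
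\end{proof}

\subsection{The grammar}\label{sub:grammar}

The charts may overlap, and we resolve this by always using the first one that applies. The rational control must then know which chart a vector belongs to. This takes only finite memory, because (C2) prevents the heights of the relevant forms from growing.

Let $H\geq1$ bound the heights of the forms defining $Z$ and the $P_j$, and let $F$ be the set of all forms of height at most $H$. The \emph{state} of $v\in\N^d$ is the tuple $(\sgn f(v))_{f\in F}$. There are finitely many states. The state of $v$ determines whether $v$ is positive, whether $v\in Z$, and which $P_j$ contain $v$.

By (C4), partition each $\cM_j$ into finitely many realisable sets on which all $f\in F$ are $0$-settled. We call these sets \emph{blocks}, and fix a realisation $\{\sigma_M\}$ of each.

\begin{lem}\label{lem:state}
Let $\cG$ be a block whose matrices have $e$ columns.
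\begin{enumerate}[\rm(i)]
\item For each state $\mathbf s$, the set $S(\cG,\mathbf s)$ of $v'\in\Z^e_{>0}$ such that $Mv'$ has state $\mathbf s$ is semilinear and independent of $M\in\cG$.
\item If $e=d$, $M\in\cG$ and $v'\in\Z^d_{>0}$, then the state of $Mv'$ depends only on $\cG$ and the state of $v'$. Moreover $|v'|<|Mv'|$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $f\in F$. If the entries of the rows $fM$ are all positive or all negative, then the sign of $f(Mv')$ is constant. Otherwise $fM$ is a fixed form $f_0$, and $f(Mv')=f_0(v')$. This proves (i).

In the second case $f_0$ vanishes at some non-zero $y\in\R^e_{\geq0}$, so $f$ vanishes at $\lambda=My$. By (C2), every column $b$ of $M$ satisfies $|f(b)|\leq H\|b\|_\lambda\leq H/2$. If $e=d$, this shows that $f_0\in F$, which proves the first claim in (ii).

The columns of $M$ are non-zero vectors in $\N^d$, so $|v'|\leq|Mv'|$, with equality only if $M$ is a permutation matrix. That is excluded by (C2), since $\|\mathbf e_1\|_{\mathbf e_2}=1$.
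\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:semilinear}, we can fix a straight normal form for each set $S(\cG,\mathbf s)$ with $e<d$, and for each set of all points of $Z\cap\N^d$ with a given state.

We define a word $w(v)$ with $[w(v)]=v$ by induction on $|v|$. Let $\mathbf s$ be the state of $v\in\N^d$.
\begin{enumerate}[(a)]
\item If $v\in Z$, let $w(v)$ be the word for $v$ in the normal form fixed above.
\end{enumerate}
Otherwise let $j$ be least with $v\in P_j$; we say that $\mathbf s$ \emph{selects} $j$. By (C1), $v=Mv'$ for a unique $M\in\cM_j$ and a unique positive integer vector $v'$. Let $\cG\subseteq\cM_j$ be the block containing $M$.
\begin{enumerate}
\item[(b)] If $M$ has fewer than $d$ columns, let $w(v)=\sigma_M(u)$, where $u$ is the word for $v'$ in the normal form for $S(\cG,\mathbf s)$.
\item[(c)] If $M$ has $d$ columns, let $w(v)=\sigma_M(w(v'))$. Here $|v'|<|v|$ by Lemma~\ref{lem:state}(ii).
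\end{enumerate}
The language $L=\{w(v)\mid v\in\N^d\}$ maps bijectively onto $\N^d$.

\smallskip
\emph{The deviation is bounded on $L$.} Choose $D_0$ bounding $D$ on the finitely many normal forms that we fixed, and $D_1$ bounding all $D(\sigma_M(a))$. Put $D_*=\max(D_0,2D_1+1)$. By Lemma~\ref{lem:dev}(iii) and (C2), if $D(u)\leq D_*$ then
\[
D(\sigma_M(u))\leq\tfrac12(D_*+1)+D_1\leq D_*.
\]
So $D(w(v))\leq D_*$ for all $v$, by induction.

\smallskip
\emph{The language $L$ is EDT0L.} Let $T_{\mathbf s}$ be the set of words $w(v)$ given by (a) or (b) with $v$ of state $\mathbf s$. If the vectors of state $\mathbf s$ lie in $Z$, this is one of the fixed normal forms. If $\mathbf s$ selects $j$, it is the union, over the blocks $\cG\subseteq\cM_j$ with $e<d$, of the images of the normal form for $S(\cG,\mathbf s)$ under the rational family realising $\cG$. In both cases $T_{\mathbf s}$ is EDT0L.

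Form a diagram with an initial vertex carrying $\{z\}$, and with a terminal vertex and one vertex for each state, all carrying $A_d$. It has the following edges:
\begin{itemize}
\item from the initial vertex to each state $\mathbf s$, labelled by $\{z\mapsto u\mid u\in T_{\mathbf s}\}$;
\item from each state to the terminal vertex, labelled by the identity;
\item from $\mathbf s'$ to $\mathbf s$, labelled by the family realising a block $\cG\subseteq\cM_j$ with $e=d$, whenever $\mathbf s'$ is the state of a positive vector, $\cG$ takes $\mathbf s'$ to $\mathbf s$ in the sense of Lemma~\ref{lem:state}(ii), and $\mathbf s$ selects $j$.
\end{itemize}
Consider an edge of the third kind, a matrix $M\in\cG$ and a vector $v'$ of state $\mathbf s'$. Then $v=Mv'$ has state $\mathbf s$, which selects $j$. By the uniqueness in (C1), rule (c) gives $w(v)=\sigma_M(w(v'))$. So, by induction on the length of a path, every word produced at the vertex $\mathbf s$ is $w(v)$ for some $v$ of state $\mathbf s$.

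Conversely, each use of rule (c) corresponds to such an edge, so every $w(v)$ is produced, by induction on $|v|$. Hence the diagram generates exactly $L$, and $L$ is EDT0L by (R1).
\end{proof}

\subsection{Approximate crossing sequences}

The deviation given by the proof may be large, but it can be reduced by rescaling. For $\eta\geq0$, call a word $w$ with $[w]=v$ an \emph{$\eta$-crossing sequence} if its letters can be given non-decreasing times in $[0,1]$ so that the time $t$ of the $j$-th letter $a_i$ satisfies
\[
\big|tv_i-(j-\tfrac12)\big|\leq\eta.
\]
The $0$-crossing sequences are the crossing sequences with all offsets equal to $\frac12$.

\begin{thm}\label{thm:eta}
Let $d\geq3$ and $\eta\geq0$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item Some EDT0L language of $\eta$-crossing sequences maps bijectively onto $\N^d$.
\item Some indexed language of $\eta$-crossing sequences maps onto $\N^d$.
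\item $\eta>0$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Theorem~\ref{thm:no}. Let $\eta>0$, let $L$ be a straight normal form for $\N^d$ with $D\leq D_*$, and choose a positive even integer $Q\geq2D_*/\eta$.

Consider the deterministic transducer that counts each letter modulo $Q$, copies the occurrences whose number is congruent to $Q/2$, erases the others, and accepts if all the final counts are $0$. It accepts exactly those $W\in L$ with $[W]=Qv$ for some $v\in\N^d$, and then outputs a word $w$ with $[w]=v$. So the image of $L$ is EDT0L and maps bijectively onto $\N^d$.

Give the $k$-th letter of $W$ the time $k/|W|$. The $j$-th letter $a_i$ of $w$ is the $(j-\frac12)Q$-th letter $a_i$ of $W$. By Lemma~\ref{lem:dev}(i), its time $t$ satisfies $|(j-\frac12)Q-tQv_i|\leq2D_*\leq Q\eta$.
\end{proof}

\section{EDT0L combings of split extensions}\label{sec:groups}

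Let $G$ be a group with a finite generating set closed under inverses. Two words \emph{asynchronously $K$-fellow travel} if the paths that they label in the Cayley graph, starting at the identity, can be traversed without backtracking so as to stay within distance $K$ of each other. A \emph{combing} is a language that maps bijectively onto $G$ and in which, for some $K$, the words for any two adjacent elements asynchronously $K$-fellow travel. We say that $G$ is \emph{EDT0L combable} if it has an EDT0L combing over some finite generating set.

The geometric argument in the next proof is Bridson's \cite{Bridson}. What Theorem~\ref{thm:main} adds is the class of the language.

\begin{thm}\label{thm:split}
If $H$ is EDT0L combable, then so is every semidirect product $\Z^d\rtimes H$.
\end{thm}
\begin{proof}
Let $L$ be a straight normal form for $\N^d$ with $D\leq D_*$. For $v\in\Z^d$, take the word in $L$ for $(|v_1|,\dots,|v_d|)$ and replace $a_i$ by $a_i^{-1}$ whenever $v_i<0$. Call the result $w(v)$. These words form an EDT0L language $L'$, since $L'$ is the union of $2^d$ morphic images of $L$. For $t\in[0,1]$, let $p_v(t)\in\Z^d$ be the element represented by the prefix of $w(v)$ of length $\lfloor t|v|\rfloor$. By Lemma~\ref{lem:dev}(i),
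\begin{equation}\label{eq:line}
|p_v(t)-tv|\leq2D_*+1.
\end{equation}

Let $L_H$ be an EDT0L combing of $H$. The language $L_HL'$ is EDT0L and contains exactly one word for each element $h\cdot v$, where $h\in H$ and $v\in\Z^d$.

If we multiply $h\cdot v$ on the right by $a_i^{\pm1}$, the word for $h$ does not change. By \eqref{eq:line}, $p_v(t)$ and $p_{v\pm\mathbf e_i}(t)$ stay a bounded distance apart.

If we multiply by a generator $y$ of $H$, we obtain $hy\cdot\varphi(v)$, where $\varphi(v)=y^{-1}vy$ is linear in $v$. The words for $h$ and $hy$ fellow travel. After that, at time $t$ the two paths are at $h\cdot p_v(t)$ and $hy\cdot p_{\varphi(v)}(t)$. The second point is obtained from the first by right multiplication by
\[
y\cdot\big(p_{\varphi(v)}(t)-\varphi(p_v(t))\big).
\]
Both terms in the bracket are within a bounded distance of $t\varphi(v)$, by \eqref{eq:line}. So this element has bounded length.
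\end{proof}

Gilman, Holt and Rees \cite{GHR} proved the next two statements for real-time combings. The case $\Z^2\rtimes\Z$ was known for indexed combings \cite{BG} and for ET0L combings \cite{CEF}.

\begin{cor}
The following groups are EDT0L combable, and so have indexed combings:
\begin{enumerate}[\rm(i)]
\item all groups $\Z^d\rtimes H$ with $H$ automatic, and in particular all groups $\Z^d\rtimes\Z$;
\item the Heisenberg groups $H_{2n+1}$ and the unitriangular groups $U_n(\Z)$;
\item the finitely generated free nilpotent groups of class two.
\end{enumerate}
\end{cor}
\begin{proof}
Automatic groups have regular combings, so (i) follows from Theorem~\ref{thm:split}. For (ii), use $H_{2n+1}=\Z^{n+1}\rtimes\Z^n$ and $U_n(\Z)=\Z^{n-1}\rtimes U_{n-1}(\Z)$. If $N_k$ is free nilpotent of class two and rank $k$, then the normal closure of the last generator is free abelian of rank $k$, and $N_k=\Z^k\rtimes N_{k-1}$. This gives (iii).
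\end{proof}

\begin{cor}
Every polycyclic-by-finite group embeds in an EDT0L combable group.
\end{cor}
\begin{proof}
A polycyclic-by-finite group $G$ has a normal subgroup $G_0$ of finite index that embeds in the group $T=T_n(\mathcal O)$ of invertible upper triangular matrices over the ring of integers of some number field (see \cite{Segal}). Hence $G$ embeds in $W=T\wr(G/G_0)$.

We have $T_n(\mathcal O)=\mathcal O^{n-1}\rtimes(T_{n-1}(\mathcal O)\times\mathcal O^\times)$, and $\mathcal O^\times$ is finitely generated. Restricting the diagonal entries to a torsion-free subgroup of finite index in $\mathcal O^\times$, we see that $W$ has a subgroup $W_0$ of finite index that is built from the trivial group by repeatedly forming $\Z^d\rtimes H$ from $H$. By Theorem~\ref{thm:split}, $W_0$ has an EDT0L combing $L$.

Let $Y$ be a right transversal of $W_0$ in $W$, regarded as a set of new letters. The EDT0L language $LY$ maps bijectively onto $W$. Multiplying an element of $W$ by a generator multiplies its $W_0$-part by an element of a fixed finite set. Hence $LY$ is a combing.
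\end{proof}

\section{Open problems}

Theorem~\ref{thm:split} needs the extension to split, and EDT0L combability is not known to pass to subgroups of infinite index. So our results leave the following unanswered.

\begin{question}
Is every finitely generated nilpotent group EDT0L combable? Does every such group at least have an indexed combing?
\end{question}

In dimension two a handful of tables suffices \cite{CEF}. In higher dimensions our charts are selected by compactness, and the proof gives no estimate for the size of the grammar.

\begin{question}
Is there a small explicit EDT0L system generating a straight normal form for $\N^3$? How fast must the size of a system as in Theorem~\ref{thm:eta}(i) grow as $\eta\to0$?
\end{question}

\end{document}
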